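\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pc}{\mathsf P}
\newcommand{\Dc}{\mathsf D}
\newcommand{\PCOH}{\mathbf{Pcoh}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Disc}{\mathbb D}
\newcommand{\Rp}{\mathbb R_{\geq0}}
\newcommand{\SN}{\mathsf N}
\newcommand{\base}[1]{\mathsf e_{#1}}
\newcommand{\ev}[2]{\langle#1,#2\rangle}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\ecc}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\dall}{\mathsf d^{!}}
\newcommand{\dseq}{\mathsf d^{\mathsf{seq}}}
\newcommand{\dobs}{\mathsf d_{\mathsf{obs}}}
\newcommand{\dtame}{\mathsf d^{\langle p\rangle}_{\mathsf{obs}}}
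\newcommand{\rel}{\mathsf s}
\newcommand{\pPCF}{\mathsf{pPCF}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\fun}[1]{\widehat{#1}}

\title{Untamed distances in probabilistic coherence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard proved that the morphisms of probabilistic coherence spaces are Lipschitz on each ball of radius $p<1$, with constant $1/(1-p)$. He deduced a denotational bound on the observational distance of probabilistic PCF ($\pPCF$) for contexts which are ``tamed'' by a probability $1-p$ of divergence. We remove the restriction $p<1$ and find the correct order of magnitude at every pair of points. Each probabilistic coherence space carries a distance $\ecc$, the eccentricity of an ellipse inscribed in its complexification. The largest variation of a scalar morphism between two points of the closed unit ball lies between $\frac{2}{e+1}\ecc$ and $2\ecc$, and both constants are optimal. This gives a bound on the untamed observational distance at all types, which implies Ehrhard's. We also characterize probability amplification in the model. At ground type the two-sided estimate holds for the observational distance itself. At every other type, no distance compatible with the linear morphisms of the model gives such an estimate.
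\end{abstract}

\section*{Introduction}

The observational distance between two probabilistic programs is the largest difference between their probabilities of success in a common context. A context may run its argument as often as it likes, so a tiny difference can be blown up to the maximal value $1$. Earlier work deals with this \emph{probability amplification} in three ways.
\begin{itemize}
\item One can forbid copying. For an affine $\lambda$-calculus, Crubill\'e and Dal Lago characterize the distance by means of traces~\cite{CDL15}.
\item One can keep all contexts. In~\cite{CDL17} the same authors study when the distance becomes trivial, and describe it coinductively using tuples of terms. They observe that evaluating it is already delicate for terms which merely converge with given probabilities.
\item One can make copying costly. Ehrhard~\cite{Ehr22} considers \emph{$p$-tamed} contexts, in which each use of the argument diverges with probability $1-p$. He works in probabilistic coherence spaces (PCSs)~\cite{DE11,EPT18}, where programs are power series with non-negative coefficients.
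\end{itemize}
In this last setting each space $X$ has a norm and an associated distance $\dd_X$. Ehrhard proves that, for $p<1$, a scalar morphism $t$ and closed terms $M,M'$ of type $\sigma$,
\begin{align}
 |\fun t(x)-\fun t(y)|&\leq\frac{\dd_X(x,y)}{1-p}
   \qquad\text{if }\|x\|_X,\|y\|_X\leq p,\label{eq:E1}\\
 \dtame(M,M')&\leq\frac p{1-p}\,\dd_{\sem\sigma}(\sem M,\sem{M'}).\label{eq:E2}
\end{align}
These inequalities say nothing for $p=1$, which is the case of the genuine observational distance. A better constant would not help, because $\dd_X$ does not see which differences can be amplified. Example~\ref{ex:threshold} gives pairs of programs at denotational distance $O(\gamma)$ whose observational distance is either $O(\gamma)$ or $1$, depending on another parameter. We therefore change the distance.

\paragraph*{Contents}
We allow complex coordinates and look at the complex line through two points $x,y$ of the closed unit ball. On this line we take the largest ellipse with foci $x$ and $y$ which stays in the ball. Its eccentricity $\ecc_X(x,y)$ is a distance. Our main result (Theorems~\ref{th:lip} and~\ref{th:main}) is that, for all $X$, $x$ and $y$,
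\begin{equation}\label{eq:main}
 \frac2{e+1}\,\ecc_X(x,y)\ \leq\ \sup_t|\fun t(x)-\fun t(y)|\ \leq\ 2\,\ecc_X(x,y),
\end{equation}
where $t$ ranges over the scalar morphisms, and that neither constant can be improved. The upper bound is never larger than that of~\eqref{eq:E1}. The lower bound needs only tests which repeat a single linear observation. Moreover the supremum equals $1$ exactly when $\ecc_X(x,y)=1$ (Theorem~\ref{th:amp}).

For $\pPCF$ we obtain $\dtame(M,M')\leq2\ecc_{\sem\sigma}(p\sem M,p\sem{M'})$ at all types and for all $p$, including $p=1$ (Theorem~\ref{th:pcf}). The lower bound of~\eqref{eq:main} also holds for the observational distance between terms of ground type, and between call-by-value functions on integers. One would like it for all terms. We show that this is false at every non-ground type, not only for $\ecc$ but for any sound distance for which linear morphisms are non-expansive (Section~\ref{sec:limits}).

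Several ingredients are classical. On a fixed complex line, $\ecc$ is the triangular ratio metric of a planar domain, see~\cite{CHKV15}. The upper bound uses the Schwarz lemma on an affine disc, as in the standard estimates of the Carath\'eodory and Kobayashi metrics of convex domains~\cite{Gra91,BP94}. Those metrics involve all bounded holomorphic functions, whereas our lower bound must be achieved with non-negative coefficients. For this we use the Wiener--Hopf factorization of random walks~\cite{Fel71}, and an exponential averaging of the kind which produces the constant $e$ in the Bohnenblust--Karlin theorem~\cite{BK55}. The closest statistical results that we know are the recent constant-factor formulas for the total variation distance between product measures~\cite{AKVZ26,Smi26}. They concern a fixed number of independent samples, while a morphism can make unboundedly many nested calls to its argument.

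\paragraph*{Notations}
Index sets are at most countable. On $\Cx^I$ and $\Rp^I$, products, moduli, square roots, the order and the lattice operations $\wedge,\vee$ are taken coordinatewise. We put $\ev uv=\sum_iu_iv_i$ and $\|u\|_1=\sum_i|u_i|$. The basis vectors are written $\base i$, whereas $e=2.718\ldots$ is Euler's number. The open unit disc of $\Cx$ is $\Disc$.

The set of finite words on $I$ is $I^{<\omega}$. For $w=i_1\cdots i_n$ we put $u^w=u_{i_1}\cdots u_{i_n}$, and $u^\mu$ is defined likewise for a finite multiset $\mu$. For $W\subseteq I^{<\omega}$ we put $W(u)=\sum_{w\in W}u^w$. The set $W$ is \emph{prefix-free} if none of its words is a proper prefix of another.

\section{Probabilistic coherence spaces (PCS)}

\subsection{Basic definitions}

We recall what we need from~\cite{DE11,Ehr22}. For $P\subseteq\Rp^I$ let $P^\perp=\{u'\in\Rp^I\mid\forall u\in P\ \ev u{u'}\leq1\}$. A PCS $X$ consists of a set $|X|$, its web, and of a set $\Pc X=(\Pc X)^{\perp\perp}\subseteq\Rp^{|X|}$ on which each coordinate is bounded and not identically zero. Its dual $X^\perp$ has the same web and $\Pc X^\perp=(\Pc X)^\perp$. The set $\Pc X$ is convex and downward closed. It is the closed unit ball of the norm $\|x\|_X=\sup_{x'\in\Pc X^\perp}\ev x{x'}$ on non-negative vectors. The distance of~\cite{Ehr22} is
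\[
 \dd_X(x,y)=\|x-x\wedge y\|_X+\|y-x\wedge y\|_X,
\]
so that $\|\,|x-y|\,\|_X\leq\dd_X(x,y)\leq2\|\,|x-y|\,\|_X$.

A \emph{linear morphism} $L\in\PCOH(X,Y)$ is a non-negative matrix which maps $\Pc X$ into $\Pc Y$. A \emph{morphism} $t\in\PCOH_!(X,Y)$ is a family of coefficients $t_{\mu,b}\geq0$, for $\mu$ a finite multiset on $|X|$ and $b\in|Y|$, such that $\fun t(x)=(\sum_\mu t_{\mu,b}x^\mu)_b$ belongs to $\Pc Y$ for all $x\in\Pc X$. The function $\fun t$ determines $t$. The category $\PCOH_!$ is cartesian closed, and its products satisfy $\Pc(\mathop{\&}_iX_i)=\prod_i\Pc X_i$.

The PCS $1$ has $\Pc1=[0,1]$, and a morphism into $1$ is called scalar. The PCS $\SN$ has web $\Nat$, the sub-probability distributions as $\Pc\SN$, and $\Pc\SN^\perp=[0,1]^\Nat$. We regard each web as a subset of $\Nat$. Then each $x'\in\Pc X^\perp$ defines a linear morphism $x\mapsto x'x$ from $X$ to $\SN$. The quantity that we want to estimate is
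\[
 \dall_X(x,y)=\sup\{|\fun t(x)-\fun t(y)|\mid t\in\PCOH_!(X,1)\}\qquad(x,y\in\Pc X).
\]

\subsection{Complex points and analytic discs}

Let $\Dc X=\{z\in\Cx^{|X|}\mid|z|\in\Pc X\}$. This set is convex, and $|\ev z{z'}|\leq1$ for $z\in\Dc X$ and $z'\in\Dc X^\perp$. An \emph{analytic disc} in $X$ is a map $\varphi:\Disc\to\Dc X$ all of whose coordinates are holomorphic.

\begin{lemma}\label{lem:holo}
Let $\varphi$ be an analytic disc in $X$, let $t\in\PCOH_!(X,Y)$ and $z'\in\Dc Y^\perp$. Then $f(\zeta)=\sum_{\mu,b}t_{\mu,b}z'_b\,\varphi(\zeta)^\mu$ is holomorphic on $\Disc$, and $|f|\leq1$.
\end{lemma}
\begin{proof}
The moduli of the terms add up to $\ev{\fun t(|\varphi(\zeta)|)}{|z'|}\leq1$. So the partial sums are holomorphic, are bounded by $1$ and converge pointwise. Vitali's theorem applies.
\end{proof}

\section{Ellipses and distances}

\subsection{The eccentricity distance}

For $x,y\in\Pc X$ we define, with $\sup\emptyset=0$,
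\[
 \ecc_X(x,y)=\sup\Big\{\frac1{|\alpha|+|\beta|}\ \Big|\
 \alpha,\beta\in\Cx,\ \alpha+\beta=1,\ \alpha x+\beta y\notin\Dc X\Big\}\in[0,1].
\]
To see what this means, parametrize the complex line through $x$ and $y$ by
\[
 \ell(\tau)=\frac{1-\tau}2\,x+\frac{1+\tau}2\,y .
\]
For $0<\lambda\leq1$ let $E_\lambda=\{\tau\mid|1-\tau|+|1+\tau|\leq2/\lambda\}$. This is the filled ellipse with foci $\pm1$ and eccentricity $\lambda$. Its semi-axes are $1/\lambda$ and $\sqrt{\lambda^{-2}-1}$, and $E_1=[-1,1]$. Then $\ecc_X(x,y)$ is the infimum of the $\lambda$ such that $\ell(E_\lambda)\subseteq\Dc X$.

There is a dual description in terms of
\[
 \rel(a,b)=\frac{|a-b|}{|a|+|b|}\qquad(a,b\in\Cx),\qquad\rel(0,0)=0,
\]
which is known to be a distance on $\Cx$~\cite{KM82}.\footnote{Let $a,b,c$ have moduli $A,B,C$. The inequality $\rel(a,b)\leq\rel(a,c)+\rel(c,b)$ is clear if one of them is $0$. If $C\leq A,B$ it follows from $|a-b|\leq|a-c|+|c-b|$. If $C\geq A,B$ it follows from Ptolemy's inequality $C|a-b|\leq B|a-c|+A|c-b|$. Otherwise, add $C$ times the former to the latter and use $(A+C)(B+C)\leq2C(A+B)$.}

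\begin{lemma}\label{lem:dual}
We have $\ecc_X(x,y)=\sup_{z'\in\Dc X^\perp}\rel(1-\ev x{z'},1-\ev y{z'})$. The supremum is unchanged if one requires $\|\,|z'|\,\|_{X^\perp}<1$.
\end{lemma}
\begin{proof}
Given $z'$, write $a=1-\ev x{z'}$ and $b=1-\ev y{z'}$.

Suppose that $\alpha+\beta=1$ and $z=\alpha x+\beta y\notin\Dc X$. Some $x'\in\Pc X^\perp$ satisfies $1<\ev{|z|}{x'}<\infty$. Scaling $x'$ down and choosing arguments, we get $z'$ with $\|\,|z'|\,\|_{X^\perp}<1$ and $\ev z{z'}=1$. Then $a,b\neq0$ and $\alpha a+\beta b=0$. Hence $a\neq b$, $\alpha=b/(b-a)$ and $\beta=a/(a-b)$, so that $1/(|\alpha|+|\beta|)=\rel(a,b)$.

Conversely let $z'\in\Dc X^\perp$ with $a\neq b$, and let $\eta>0$. Put $\alpha=(b+\eta)/(b-a)$ and $\beta=(a+\eta)/(a-b)$. Then $\alpha+\beta=1$ and $\ev{\alpha x+\beta y}{z'}=1+\eta$, so $\alpha x+\beta y\notin\Dc X$. Thus $\ecc_X(x,y)\geq\rel(a+\eta,b+\eta)$, and we let $\eta$ tend to $0$.
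\end{proof}

\begin{proposition}\label{prop:basic}
The function $\ecc_X$ is a distance on $\Pc X$. Linear morphisms are non-expansive for $\ecc$, and on a product $\ecc$ is the supremum of the distances between components. Moreover
\begin{equation}\label{eq:compare}
 \frac{\dd_X(x,y)}8\leq\ecc_X(x,y)\leq\frac{\dd_X(x,y)}{2-\|x\|_X-\|y\|_X},
\end{equation}
the second inequality holding whenever its denominator is positive.
\end{proposition}
\begin{proof}
With $a,b$ as above, the supremum of $|a-b|$ over $z'$ is $\|\,|x-y|\,\|_X$, and $2-\|x\|_X-\|y\|_X\leq|a|+|b|\leq4$. This gives~\eqref{eq:compare}. By Lemma~\ref{lem:dual}, $\ecc_X$ is a supremum of pseudo-distances, and it separates points by~\eqref{eq:compare}. The other claims follow from the definition, since $|\alpha Lx+\beta Ly|\leq L|\alpha x+\beta y|$ for a linear morphism $L$, and $\Dc(\mathop{\&}_iX_i)=\prod_i\Dc X_i$.
\end{proof}

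\begin{example}\label{ex:coins}
In $\Pc\SN$ let $x=p(\frac12-\eta,\frac12+\eta)$ and $y=p(\frac12+\eta,\frac12-\eta)$, where $0<p\leq1$ and $0<\eta\leq\frac12$. Then $\ell(\tau)\in\Dc\SN$ iff $2\eta\tau\in E_p$. These $\tau$ form an ellipse with semi-axes $1/(2p\eta)$ and $\sqrt{1-p^2}/(2p\eta)$. Comparing with the semi-axes of $E_\lambda$ gives
\[
 \ecc_\SN(x,y)=\frac{2p\eta}{\sqrt{1-p^2+4p^2\eta^2}} .
\]
\end{example}

\subsection{A Lipschitz property on the closed ball}

\begin{lemma}\label{lem:pick}
Let $x,y\in\Pc X$ and $0\leq r<1$. Assume that an analytic disc $\varphi$ in $X$ satisfies $\varphi(-r)=x$ and $\varphi(r)=y$. Then $\dall_X(x,y)\leq\frac{2r}{1+r^2}$, and $\ecc_Y(\fun t(x),\fun t(y))\leq\frac{2r}{1+r^2}$ for all $t\in\PCOH_!(X,Y)$.
\end{lemma}
\begin{proof}
Take $f$ as in Lemma~\ref{lem:holo}, so that $f(-r)=\ev{\fun t(x)}{z'}$ and $f(r)=\ev{\fun t(y)}{z'}$. We may assume that $f$ is not constant. Then $f$ maps $\Disc$ into $\Disc$, and $g=1-f$ maps $\Disc$ into the open right half-plane. The Schwarz--Pick lemma for these two targets gives
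\[
 \frac{|f(r)-f(-r)|}{|1-f(r)\overline{f(-r)}|}\leq\frac{2r}{1+r^2},
 \qquad
 \frac{|g(r)-g(-r)|}{|g(r)+\overline{g(-r)}|}\leq\frac{2r}{1+r^2}.
\]
For $Y=1$ and $z'=1$ we have $f(\pm r)\in[0,1)$, and the first inequality gives the first claim. The left side of the second inequality is at least $\rel(g(-r),g(r))$, so Lemma~\ref{lem:dual} gives the second claim.
\end{proof}

\begin{theorem}\label{th:lip}
For all $x,y\in\Pc X$ and $t\in\PCOH_!(X,Y)$,
\[
 \dall_X(x,y)\leq2\,\ecc_X(x,y)\qquad\text{and}\qquad
 \ecc_Y(\fun t(x),\fun t(y))\leq2\,\ecc_X(x,y).
\]
\end{theorem}
\begin{proof}
Let $\lambda=\ecc_X(x,y)$. We may assume that $0<\lambda<\frac12$. Put $r=\lambda/\sqrt{1-\lambda^2}<1$. For $|\tau|<1/r$ we have
\[
 \tfrac12(|1-\tau|+|1+\tau|)\leq\sqrt{1+|\tau|^2}<1/\lambda,
\]
and hence $\ell(\tau)\in\Dc X$. So Lemma~\ref{lem:pick} applies to $\varphi(\zeta)=\ell(\zeta/r)$, and $2r/(1+r^2)=2\lambda\sqrt{1-\lambda^2}\leq2\lambda$.
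\end{proof}

If $\|x\|_X,\|y\|_X\leq p<1$ then $2\ecc_X(x,y)\leq\dd_X(x,y)/(1-p)$ by~\eqref{eq:compare}. So the theorem implies~\eqref{eq:E1}. It also shows that evaluation and the fixed point operators, which are morphisms, are $2$-Lipschitz on their whole domain.

\subsection{Sequential tests}

Let $W\subseteq I^{<\omega}$ be prefix-free and let $u\in\Rp^I$ with $\|u\|_1\leq1$. Then $W(u)\leq1$. Indeed $W(u)$ is the probability that independent draws from $u$, each of which may fail, begin with a word of $W$. Therefore, if $x'\in\Pc X^\perp$ and $W\subseteq|X|^{<\omega}$ is finite and prefix-free, the polynomial $x\mapsto W(x'x)$ is a scalar morphism. We call it a \emph{sequential test}, and we set
\[
 \dseq_X(x,y)=\sup_{x',W}|W(x'x)-W(x'y)|\ \leq\ \dall_X(x,y).
\]
By monotone convergence, allowing infinite prefix-free sets does not change $\dseq_X$.

We want to bound the complex expression of Lemma~\ref{lem:dual} by $\dseq_X$. We do this first for two comparable distributions. In that case the ratio $b/a$ lies in a disc which is not centered at $1$, and this asymmetry is what produces the optimal constant. For $0<\delta\leq1$ define $c=c(\delta)$ and $\rho=\rho(\delta)$ by
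\[
 c-\rho=\frac{2-e\delta}{2+e\delta},\qquad c+\rho=1+\delta .
\]
Then $c>0$ and
\begin{equation}\label{eq:ratio}
 \frac\rho c=\frac{2(e+1)\delta+e\delta^2}{4+2\delta+e\delta^2}\leq\frac{e+1}2\,\delta .
\end{equation}

\begin{lemma}\label{lem:ordered}
Let $u\leq v$ in $\Rp^I$ with $\|v\|_1\leq1$, and let $0<\delta\leq1$. Assume that $W(v)-W(u)\leq\delta$ for all prefix-free $W\subseteq I^{<\omega}$. Let $\chi\in\Cx^I$ with all $|\chi_i|\leq1$, and put $a=1-\ev u\chi$ and $b=1-\ev v\chi$. Then $|b-ca|\leq\rho|a|$.
\end{lemma}
\begin{proof}
The case $a=b$ is clear since $|1-c|\leq\rho$. So assume that $a\neq b$. Then $h=v-u$ is not zero. Put
\[
 R=\frac12+\frac1{e\delta},\qquad S=\frac1\delta .
\]
We have $0<R<S$, $c-\rho=1-1/R$ and $c+\rho=1+1/S$.

\emph{Step 1: $\|u+Rh\|_1\leq1$.} Let $q_u=1-\|u\|_1$ and $q_v=1-\|v\|_1<q_u$. Taking $W=I^n$ gives $(1-q_v)^n-(1-q_u)^n\leq\delta$ for all $n$. We average with the Poisson weights $e^{-s}s^n/n!$, where $s=2/(q_u+q_v)$, and get
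\[
 \delta\geq e^{-sq_v}-e^{-sq_u}=\frac2e\sinh\frac{q_u-q_v}{q_u+q_v}\geq\frac2e\cdot\frac{q_u-q_v}{q_u+q_v}.
\]
This can be rewritten as $R(q_u-q_v)\leq q_u$, which is the claim.

\emph{Step 2: $\|u\vee Sh\|_1\leq1$.} Let $J=\{i\mid Sh_i>u_i\}$, which we may assume non-empty, and write $u(J)=\sum_{i\in J}u_i$. Then $v(J)>0$, so $u(I\setminus J)\leq v(I\setminus J)<1$. Let $W$ consist of the words whose last letter, and no other, is in $J$. Then
\[
 \delta\geq W(v)-W(u)=\frac{v(J)}{1-v(I\setminus J)}-\frac{u(J)}{1-u(I\setminus J)}\geq\frac{h(J)}{1-u(I\setminus J)}.
\]
Hence $Sh(J)+u(I\setminus J)\leq1$, which is the claim.

\emph{Step 3: $\|u+\zeta h\|_1\leq1$ for all $\zeta$ in the closed disc $K$ with diameter $[-S,R]$.} By convexity we may take $\zeta$ on the boundary circle, whose equation is $|\zeta|^2+(S-R)\operatorname{Re}\zeta=RS$. There $|\zeta|=\theta R+(1-\theta)S$ for some $\theta\in[0,1]$. The equation of the circle gives
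\[
 |S+\zeta|^2=\frac{(S+R)(S^2-|\zeta|^2)}{S-R}=\theta(S+R)\cdot(S+|\zeta|).
\]
The two factors on the right have arithmetic mean $S+\theta R$, so $|S+\zeta|\leq S+\theta R$. It follows that the inequality
\[
 |\xi+\zeta\eta|\leq\theta(\xi+R\eta)+(1-\theta)\max(\xi,S\eta)
\]
holds at $(\xi,\eta)=(1,0)$, $(S,1)$ and $(0,1)$. Its left side is sublinear, and its right side is linear on each of the two cones spanned by consecutive vectors of this list. So it holds for all $\xi,\eta\geq0$. We apply it to $(u_i,h_i)$, sum over $i$, and use Steps 1 and~2.

\emph{Step 4.} By Step 3 the non-constant affine function $1-\ev{u+\zeta h}\chi=a+\zeta(b-a)$ has non-negative real part on $K$. So its zero $\zeta_0=a/(a-b)$ is not in the interior of $K$, and in particular $a\neq0$. Hence $1/\zeta_0$ lies in the closed disc with diameter $[-1/S,1/R]$. Thus $b/a=1-1/\zeta_0$ lies in the closed disc with diameter $[c-\rho,c+\rho]$.
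\end{proof}

The general case will reduce to two ordered ones by the Wiener--Hopf factorization~\cite[Chapters XII and XVIII]{Fel71}. We need it with complex weights, so we give the usual proof in the language of words.

\begin{lemma}\label{lem:WH}
Let the non-empty words on $I$ be partitioned into two sets $P$ and $Q$, each closed under concatenation and reversal. Let $W^+$ be the set of words of $P$ with no proper prefix in $P$, and $W^-$ the set of words of $Q$ with no proper prefix in $Q$. Then, for $z\in\Cx^I$ with $\|z\|_1<1$,
\[
 1-\sum_iz_i=(1-W^+(z))(1-W^-(z)).
\]
\end{lemma}
\begin{proof}
All sums over words converge absolutely. Let $U$ be the set of words with no prefix in $P$. The words $wi$ with $w\in U$ and $i\in I$ are exactly the non-empty words of the disjoint union $U\cup W^+$. Hence
\[
 1-W^+(z)=U(z)\Big(1-\sum_iz_i\Big).
\]
Reversal maps $U$ onto the set $V$ of words with no suffix in $P$, so $U(z)=V(z)$. It remains to prove that $V(z)=1+W^-(z)V(z)$.

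A non-empty word of $V$ belongs to $Q$. Cutting it after its shortest prefix in $Q$, we write it in a unique way as $ww'$ with $w\in W^-$ and $w'\in V$. Conversely, consider such a product. A non-empty suffix of $ww'$ is either a suffix of $w'$, or is $w_2w'$ where $w=w_1w_2$ and $w_2$ is non-empty. In the latter case $w_1$ is empty or in $P$. So $w_2\in Q$, since otherwise $w\in P$. As $w'$ is empty or in $Q$, we get $w_2w'\in Q$. Thus $ww'\in V$.
\end{proof}

\subsection{The converse inequality}

\begin{theorem}\label{th:main}
For every PCS $X$ and all $x,y\in\Pc X$,
\[
 \frac2{e+1}\,\ecc_X(x,y)\leq\dseq_X(x,y)\leq\dall_X(x,y)\leq2\,\ecc_X(x,y).
\]
The constants $2/(e+1)$ and $2$ are optimal, both for $\dseq$ and for $\dall$, already on finitely supported rational elements of $\Pc\SN$.
\end{theorem}
\begin{proof}
We prove the first inequality. We may assume that $x\neq y$, so that $\delta=\dseq_X(x,y)\in(0,1]$. Take $z'\in\Dc X^\perp$ such that $x'=|z'|$ has norm $<1$, and write $z'=\chi x'$ with all $|\chi_i|=1$. Put $u=x'x$ and $v=x'y$, so that $\|u\|_1,\|v\|_1<1$. Put $a=1-\ev u\chi$ and $b=1-\ev v\chi$. By Lemma~\ref{lem:dual} and~\eqref{eq:ratio}, it suffices to show that $\rel(a,b)\leq\rho/c$.

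Let $P$ be the set of non-empty words $w$ on $|X|$ with $u^w<v^w$, and $Q$ the set of those with $u^w\geq v^w$. Lemma~\ref{lem:WH} applies and gives $a=a_+a_-$ and $b=b_+b_-$, where
\[
 a_\pm=1-W^\pm(\chi u),\qquad b_\pm=1-W^\pm(\chi v).
\]
Now regard $W^+$ as a new alphabet. It carries the vectors $(u^w)_{w\in W^+}\leq(v^w)_{w\in W^+}$, of mass at most $1$, and the weights $(\chi^w)_{w\in W^+}$. Since $W^+$ is prefix-free and does not contain the empty word, concatenation maps any prefix-free set of words on $W^+$ injectively onto a prefix-free set of words on $|X|$. So the hypothesis of Lemma~\ref{lem:ordered} holds with our $\delta$. The same is true of $W^-$, with the roles of $u$ and $v$ exchanged. We obtain
\[
 |b_+-ca_+|\leq\rho|a_+|,\qquad|a_--cb_-|\leq\rho|b_-| .
\]
The identity $c(b-a)=b_+(cb_--a_-)+a_-(b_+-ca_+)$ now gives $c|b-a|\leq\rho(|b|+|a|)$, as required.

For the optimality of $2$, take $x=0$ and $y=q\base0$ with $q>0$ small. Then $\dseq_\SN(x,y)\geq q$, whereas $\ecc_\SN(x,y)\leq q/(2-q)$ by~\eqref{eq:compare}.

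For the optimality of $2/(e+1)$, fix a rational $\kappa\geq1$. For rational $q$ with $0<q<1/\kappa$ let
\[
 z=(1-q)\base0,\qquad x=z+q^2\base1,\qquad y=z+\kappa q^2\base0 .
\]
Taking $z'=\base0-\base1$ in Lemma~\ref{lem:dual} gives
\[
 \ecc_\SN(x,y)\geq\rel(q+q^2,q-\kappa q^2)\geq(1+\kappa)q/2 .
\]
Let $t$ be a scalar morphism. By monotonicity, $|\fun t(x)-\fun t(y)|$ is at most the larger of $\fun t(x)-\fun t(z)$ and $\fun t(y)-\fun t(z)$. The function $\theta\mapsto\fun t(z+\theta q\base1)$ is convex from $[0,1]$ to $[0,1]$, so $\fun t(x)-\fun t(z)\leq q$. On multiples of $\base0$, the function $\fun t$ is a sub-convex combination of powers. Since $ny_0^n\leq1/(e(1-y_0))$ for all $n$, we get
\[
 \fun t(y)-\fun t(z)\leq\kappa q^2\sup_nny_0^{n-1}\leq\frac{\kappa q}{e(1-q)(1-\kappa q)} .
\]
Therefore $\limsup_{q\to0}\dall_\SN(x,y)/\ecc_\SN(x,y)\leq2\max(1,\kappa/e)/(1+\kappa)$. This tends to $2/(e+1)$ as $\kappa$ tends to $e$.
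\end{proof}

\subsection{Probability amplification}

An estimate up to a constant factor does not decide whether $\dall_X(x,y)=1$. For this we adapt the classical inequalities between total variation and Hellinger affinity, see~\cite{LC73}. Note that $\sqrt{xy}\leq(x+y)/2$ belongs to $\Pc X$. Let $F_X(x,y)$ be the largest $F\in[0,1]$ such that
\begin{equation}\label{eq:F}
 \forall x'\in\Pc X^\perp\qquad
 F\cdot\big(1-\ev{\sqrt{xy}}{x'}\big)\leq1-\max(\ev x{x'},\ev y{x'}).
\end{equation}

\begin{theorem}\label{th:amp}
Let $x,y\in\Pc X$ and $F=F_X(x,y)$. With $0^0=1$, we have
\[
 F^F-F\leq\dseq_X(x,y)\leq\dall_X(x,y)\leq\sqrt{1-F^2},
 \qquad\ecc_X(x,y)\leq\sqrt{1-F^2}.
\]
The four conditions $F=0$, $\dseq_X(x,y)=1$, $\dall_X(x,y)=1$ and $\ecc_X(x,y)=1$ are equivalent.
\end{theorem}
\begin{proof}
Put $g=\sqrt{xy}$. Once $x'\in\Pc X^\perp$ is chosen, we write $q_z=1-\ev z{x'}$.

For the upper bounds we may assume $F>0$. Let $0<G<F$ and $r=\sqrt{(1-G)/(1+G)}$. For $\zeta\in\Disc$ put $\tau=\zeta/r$, $\alpha=(1-\tau)/2$, $\beta=(1+\tau)/2$ and
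\[
 \varphi(\zeta)=(\alpha\sqrt x+\beta\sqrt y)^2,\qquad\text{so that}\qquad
 |\varphi(\zeta)|=|\alpha|^2x+|\beta|^2y+\frac{1-|\tau|^2}2\,g .
\]
The three coefficients add up to $1$. By~\eqref{eq:F} we have, for every $x'\in\Pc X^\perp$,
\[
 1-\ev{|\varphi(\zeta)|}{x'}=|\alpha|^2q_x+|\beta|^2q_y+\frac{1-|\tau|^2}2q_g
 \geq\frac{q_g}2\big(G(1+|\tau|^2)+1-|\tau|^2\big)\geq0 .
\]
So $\varphi$ is an analytic disc with $\varphi(-r)=x$ and $\varphi(r)=y$. Lemma~\ref{lem:pick}, with the identity as $t$, bounds both $\dall_X(x,y)$ and $\ecc_X(x,y)$ by $2r/(1+r^2)=\sqrt{1-G^2}$. We let $G$ tend to $F$.

For the lower bound we may assume $F<1$. Let $F<G<1$. Up to exchanging $x$ and $y$, there is $x'$ with $q_y<Gq_g$. Put $u=x'x$ and $v=x'y$, and let $W$ be the set of words $w$ of length $n$ with $v^w>u^w$. Since $\min(u^w,v^w)\leq\sqrt{u^wv^w}$, we have
\[
 \dseq_X(x,y)\geq W(v)-W(u)\geq(1-q_y)^n-(1-q_g)^n .
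\]
Averaging with Poisson weights of parameter $s=\log(1/G)/q_g$ gives $\dseq_X(x,y)\geq e^{-sq_y}-e^{-sq_g}\geq G^G-G$. Again we let $G$ tend to $F$.

For the equivalence it remains to show that $\ecc_X(x,y)<1$ implies $\dall_X(x,y)<1$. Choose $\lambda$ with $\ecc_X(x,y)<\lambda<1$. The interior of $E_\lambda$ contains $\pm1$. By the Riemann mapping theorem it is the image of a conformal map $\psi$ on $\Disc$, which we can normalize so that $\psi(\pm r)=\pm1$ for some $r\in(0,1)$. Lemma~\ref{lem:pick} applies to $\ell\circ\psi$.
\end{proof}

\section{Application to the observational distance in $\pPCF$}

We use the language of~\cite{Ehr22}. Its types are built from the type $\iota$ of integers by $\Rightarrow$. Its terms are those of call-by-name PCF with two additions. For rational $r\in[0,1]$, the term $\coin(r)$ yields $\num0$ with probability $r$ and $\num1$ otherwise. The term $\mathsf{let}(k,M,N)$ samples an integer from $M$ and binds it to $k$ in $N$. The conditional $\mathsf{if}(M,N,N')$ selects $N$ when $M$ yields $\num0$, and $\Omega$ denotes a divergent term.

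One has $\sem\iota=\SN$ and $\Pc\sem{\sigma\Rightarrow\tau}=\PCOH_!(\sem\sigma,\sem\tau)$. From now on we write $t(x)$ for $\fun t(x)$. Successor and predecessor are interpreted by linear morphisms, and the fixed point of $t$ is $\sup_nt^n(0)$. A conditional or a $\mathsf{let}$ denotes the sum of its branches weighted by the distribution of the tested term. The Adequacy Theorem of~\cite{EPT18} says that a closed term $M$ of type $\iota$ reduces to $\num0$ with probability $\sem M_0$. So the observational distance between closed terms of type $\sigma$ is
\[
 \dobs(M,M')=\sup\big\{|\sem C(\sem M)_0-\sem C(\sem{M'})_0|\ \big|\ {}\vdash C:\sigma\Rightarrow\iota\big\}.
\]
For rational $p\in[0,1]$ let $p\cdot M=\mathsf{if}(\coin(p),M,\Omega)$, whose denotation is $p\sem M$. The $p$-tamed distance is $\dtame(M,M')=\dobs(p\cdot M,p\cdot M')$. For $p=1$ it is $\dobs(M,M')$.

\subsection{Bounds with and without taming}

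A \emph{call-by-value function} is a term $\lambda z^\iota\,\mathsf{let}(k,z,N)$ where $k:\iota\vdash N:\iota$.

\begin{theorem}\label{th:pcf}
Let $M,M'$ be closed terms of type $\sigma$, let $p\in[0,1]$ be rational, and put $\ecc=\ecc_{\sem\sigma}(p\sem M,p\sem{M'})$.
\begin{enumerate}
\item We have $\dtame(M,M')\leq2\ecc$, and $\dtame(M,M')<1$ if $\ecc<1$. When $p<1$, we also have $2\ecc\leq\frac p{1-p}\dd_{\sem\sigma}(\sem M,\sem{M'})$.
\item If $\sigma=\iota$, or if $M$ and $M'$ are call-by-value functions, then $\dtame(M,M')\geq\frac2{e+1}\ecc$, and $\dtame(M,M')=1$ if $\ecc=1$.
\end{enumerate}
The constants $2$ and $2/(e+1)$ are optimal for $\sigma=\iota$ and $p=1$.
\end{theorem}
\begin{proof}
For each context $C$, the map $x\mapsto\sem C(x)_0$ is a scalar morphism. So the first part follows from Theorems~\ref{th:lip} and~\ref{th:amp} and from~\eqref{eq:compare}.

Let $W\subseteq\Nat^{<\omega}$ be finite and prefix-free. We define a term $z:\iota\vdash T_W:\iota$ by induction on the length of the longest word of $W$. If $W$ is empty we take $\num1$. If $W$ consists of the empty word we take $\num0$. Otherwise $T_W$ samples an integer $i$ from $z$ by a $\mathsf{let}$ and continues as $T_{\{w\mid iw\in W\}}$, which requires only finitely many conditionals. Then $\sem{\lambda z\,T_W}(u)_0=W(u)$ for all $u\in\Pc\SN$.

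For $x'\in[0,1]^\Nat$ and $u,v\in\Pc\SN$ we have $W(x'v)-W(x'u)\leq W'(v)-W'(u)$, where $W'=\{w\in W\mid v^w>u^w\}$. So $x'$ can be omitted from the definition of $\dseq_\SN$. It follows that $\dtame(M,M')\geq\dseq_\SN(p\sem M,p\sem{M'})$ when $\sigma=\iota$. Theorems~\ref{th:main} and~\ref{th:amp} give the second part in this case. They also give the optimality of the constants, because finitely supported rational sub-distributions are definable.

A call-by-value function satisfies $\sem M(u)=\sum_nu_n\sem{M\,\num n}$. A non-negative power series of this shape is a morphism iff each of its rows is in $\Pc\SN$. Hence, with $u(n)=p\sem{M\,\num n}$ and $v(n)=p\sem{M'\,\num n}$,
\begin{equation}\label{eq:rows}
 \ecc=\sup_n\ecc_\SN(u(n),v(n)).
\end{equation}
The contexts $\lambda f\,(\lambda z\,T_W)(f\,\num n)$ show that $\dtame(M,M')\geq\dseq_\SN(u(n),v(n))$ for each $n$. The lower bound follows from Theorem~\ref{th:main}. If $\ecc=1$, Theorem~\ref{th:amp} gives first $\inf_nF_\SN(u(n),v(n))=0$ and then $\sup_n\dseq_\SN(u(n),v(n))=1$.
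\end{proof}

For instance, by Example~\ref{ex:coins}, the $p$-tamed distance between $\coin(\frac12-\eta)$ and $\coin(\frac12+\eta)$ is of order $p\eta/\sqrt{1-p^2+4p^2\eta^2}$, uniformly in $p$ and $\eta$. The bound~\eqref{eq:E2} is $4p\eta/(1-p)$. The next example concerns terms of norm $1$ and untamed contexts, to which~\eqref{eq:E1} and~\eqref{eq:E2} do not apply.

\begin{example}\label{ex:threshold}
Fix rationals $\gamma\in(0,\frac12]$ and $\theta\in(0,1]$. Let $M^+$ and $M^-$ be call-by-value functions which act as follows on input $n$. They diverge with probability $4^{-n}$. Otherwise they behave as $\coin(\frac12\pm\gamma)$ with probability $\theta^n$, and as $\coin(\frac12)$ with the remaining probability. Their denotations have norm $1$, and their distance $\dd$ is at most $4\gamma$ for every $\theta$.

The $n$th rows are the vectors of Example~\ref{ex:coins} with $p=1-4^{-n}$ and $\eta=\gamma\theta^n$, and $4^{-n}\leq1-p^2\leq2\cdot4^{-n}$. By~\eqref{eq:rows} we have $\ecc\leq2\gamma$ if $\theta\leq\frac12$, and $\ecc=1$ if $\theta>\frac12$. Hence
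\[
 \dobs(M^+,M^-)\leq4\gamma\quad\text{if }\theta\leq\tfrac12,
 \qquad\qquad
 \dobs(M^+,M^-)=1\quad\text{if }\theta>\tfrac12 .
\]
\end{example}

\subsection{Optimality at higher types}\label{sec:limits}

Fix a rational $p\in(0,1]$. Call a family of functions $D_X:\Pc X\times\Pc X\to[0,\infty]$, indexed by the PCSs, \emph{$p$-sound} if the following two conditions hold.
\begin{itemize}
\item $D_\SN(Lx,Ly)\leq D_X(x,y)$ for all $L\in\PCOH(X,\SN)$ and $x,y\in\Pc X$.
\item $|\sem C(pu)_0-\sem C(pv)_0|\leq D_\SN(u,v)$ for all $u,v\in\Pc\SN$ and all closed $C$ of type $\iota\Rightarrow\iota$.
\end{itemize}
Our bound $2\ecc_X(px,py)$ is $p$-sound, and so is Ehrhard's bound $\frac p{1-p}\dd_X(x,y)$ when $p<1$. Up to the factor $e+1$, ours is the least such family.

\begin{proposition}\label{prop:least}
If $D$ is $p$-sound then $D_X(x,y)\geq\frac2{e+1}\ecc_X(px,py)$ for all $X$, $x$ and $y$.
\end{proposition}
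\begin{proof}
Use the two conditions with $L(x)=x'x$ and $C=\lambda z\,T_W$. They give $D_X(x,y)\geq\dseq_X(px,py)$, and Theorem~\ref{th:main} applies.
\end{proof}

We now show that the second part of Theorem~\ref{th:pcf} cannot be extended to all terms of any type $\sigma\neq\iota$. Write $\sigma=\sigma_1\Rightarrow\cdots\Rightarrow\sigma_k\Rightarrow\iota$ with $k\geq1$. Let $M_n=\lambda z_1\cdots z_k\,N_n$, where
\[
 N_0=\num0,\qquad N_{n+1}=\mathsf{if}(z_1\,\Omega\cdots\Omega,\,N_n,\,\Omega),
\]
and $z_1$ receives as many arguments as its type requires.

\begin{proposition}\label{prop:gap}
For rational $r\in(0,1)$ and $n\geq1$,
\[
 \ecc_{\sem\sigma}(r\sem{M_n},r\sem{M_{n+1}})=r,
 \qquad
 \dobs(r\cdot M_n,r\cdot M_{n+1})\leq\frac1{n(1-r)} .
\]
\end{proposition}
\begin{proof}
Put $f_n=\sem{M_n}$. Then $f_n(z_1)\cdots(z_k)=h(z_1)^n\base0$, where $h(z)=z(0)\cdots(0)_0$ is one of the coordinates of $z\in\Pc\sem{\sigma_1}$. The maximum of $h$ is $1$. So the $f_n$ are distinct basis vectors, and $\alpha rf_n+\beta rf_{n+1}\in\Dc\sem\sigma$ iff $r(|\alpha|+|\beta|)\leq1$. This proves the equality.

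For the inequality we use an extensional comparison of denotations, in the spirit of~\cite{Ehr20}. Define a logical relation $\preceq$ as follows. At type $\iota$ it is $\leq$. At a function type, $f\preceq g$ means that $f(x)\preceq g(y)$ whenever $x\preceq y$. By induction on types, $0\preceq0$, the relation is closed under suprema of increasing sequences, and $\sum_i\alpha_ix_i\preceq\sum_i\beta_iy_i$ whenever $x_i\preceq y_i$, $0\leq\alpha_i\leq\beta_i$ and $\sum_i\beta_i\leq1$. These three facts handle fixed points, conditionals and $\mathsf{let}$ in the usual induction on terms, which shows that the denotation of a term maps related environments to related values. In particular $\sem C\preceq\sem C$ for every closed $C$.

We may assume that $1/n\leq1-r$. If $z\preceq z'$ then $h(z)\leq h(z')$. Also $s^{n+1}\leq s^n\leq s^{n+1}+1/n$ for $s\in[0,1]$. Hence $rf_{n+1}\preceq rf_n$ and $rf_n\preceq rf_{n+1}+f_0/n$. Given a context $C$, let $g(\theta)=\sem C(rf_{n+1}+\theta f_0)_0$. We have shown that
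\[
 g(0)\leq\sem C(rf_n)_0\leq g(1/n).
\]
The function $g$ is convex from $[0,1-r]$ to $[0,1]$, so $g(1/n)-g(0)\leq1/(n(1-r))$.
\end{proof}

Thus $\dtame(r\cdot M_n,r\cdot M_{n+1})$ tends to $0$. By the two propositions, every $p$-sound family keeps these terms at distance at least $2pr/(e+1)$. So at a non-ground type no $p$-sound distance is equivalent to the observational one, even in the uniform sense.

\begin{remark}
For call-by-value functions, Theorem~\ref{th:pcf} and~\eqref{eq:rows} give a quantitative context lemma:
\[
 \dobs(M,M')\leq(e+1)\sup_n\dobs(M\,\num n,M'\,\num n).
\]
It has no analogue for arbitrary terms of type $\iota\Rightarrow\iota$, even if all closed arguments $N$ are allowed. Take $\sigma=\iota\Rightarrow\iota$ above and $n\geq1$. For $0\leq s<1$ we have $(s^n-s^{n+1})/(2-s^n-s^{n+1})\leq1/(2n+1)$. So $\dobs(M_nN,M_{n+1}N)\leq2/(2n+1)$ by Theorem~\ref{th:pcf} and~\eqref{eq:compare}. Yet $\dobs(M_n,M_{n+1})=1$. Indeed, iterating these two functions $j$ times on $\coin(q)$ gives success probabilities $q^{n^j}$ and $q^{(n+1)^j}$. For $q=1-(n+\frac12)^{-j}$ they tend to $1$ and $0$ as $j$ grows.
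\end{remark}

\section{Conclusion}

The derivatives of~\cite{Ehr22} are controlled by the room left above a point in the order of a PCS. Measuring the room left around it in complex directions gives a bound which is valid on the whole closed ball and which no pair of points improves by more than a factor $e+1$. The matching tests consist of one linear morphism into $\SN$ followed by a decision tree. The decision tree is always definable. So the gap of Proposition~\ref{prop:gap} comes only from linear observations which $\pPCF$ cannot make, such as counting how often a function calls its argument.

We have not determined the best constant in the second inequality of Theorem~\ref{th:lip}, where both spaces carry the distance $\ecc$. Our proofs also rely on webs, and we leave open their extension to the cones which interpret continuous data types.

\end{document}
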